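\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools, amssymb, array}
    \def\ZZ{\mathbb Z}
    \def\geq{\geqslant}
    \def\leq{\leqslant}
    \def\ee{\varepsilon}
    \def\DDD{\mathcal D}
    \def\EEE{\mathcal E}
    \def\KKK{\mathcal K}
    \def\OOO{\mathcal O}
    \def\QQQ{\mathcal Q}
    \def\RRR{\mathcal R}
    \def\UUU{\mathcal U}
    \def\WWW{\mathcal W}
    \DeclareMathOperator\Jump{Jump}
    \DeclareMathOperator\Run{Run}
    \newtheorem{theorem}{Theorem}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\begin{document}

\title{Full-Rate Policy Iteration on Abstract Cubes and Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Howard's policy iteration improves a policy by switching all
    improvable states at once.
    With $n$ states and $k$ actions it visits $\OOO(k^n/n)$ policies,
    and it is a long-standing question whether the base $k$ can be
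    lowered.
    We show that it cannot in the standard combinatorial model of the
    algorithm, acyclic unique sink orientations:
    for every fixed $k \geq 2$, there are runs of length $k^{n-o(n)}$.
    For $k = 2$, where the algorithm is also called Bottom Antipodal,
    this raises Schurr and Szab\'o's lower bound from $2^{n/2}$ to
    $2^{n-o(n)}$ and rules out the Fibonacci growth rate conjectured by
    Hansen and Zwick.
    The construction adapts Guruswami and Wang's coded Gray code.
    A counter is updated one block at a time, and a short backup of that
    block prevents the orientation from having cycles.
\end{abstract}

\section{Introduction}

    Planning under uncertainty comes down to choosing one action for
    every situation we might find ourselves in.
    Take a discounted Markov decision process (MDP) with $n$ states and
    $k$ actions per state.
    A \emph{policy} is a vector $v \in [k]^n$, and a state is
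    \emph{improvable} if changing the action at that state alone gives a
    better policy.
    Howard's \emph{policy iteration} \cite{How60} switches to a better
    action at every improvable state simultaneously, and repeats until
    no state is improvable.

    How many rounds can this take, as a function of $n$ and $k$?
    No policy comes up twice, so $k^n$ is an upper bound.
    Mansour and Singh \cite{MaS99} lowered it to $\OOO(k^n/n)$, and
    Hollanders, Gerencs\'er, Delvenne, and Jungers \cite{HGDJ16}
    improved the constant.
    Fearnley \cite{Fea10}, building on Friedmann \cite{Fri09}, showed
    that exponentially many rounds can occur, though his examples visit
    only an exponentially small fraction of the policies.

    The upper bounds never look at the rewards or the transition
    probabilities.
    They rely on the combinatorics of which switches are improvements.
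    Could that information alone give a bound of $(k - \ee)^n$?
    Unique sink orientations make the question precise.

\subsection{Unique sink orientations}

    A \emph{grid} is a product $S_1 \times \dotsb \times S_n$ of finite
    sets, with an edge between any two vertices that differ in exactly
    one coordinate.
    A \emph{subgrid} is a product of nonempty subsets of the $S_i$, and
    a \emph{line} is obtained by fixing all coordinates but one.
    An \emph{acyclic unique sink orientation} (AUSO) \cite{SzW01, GMR08}
    directs the edges so that
    (a) there is no directed cycle and
    (b) every subgrid has exactly one sink.
    An MDP without ties gives an AUSO if each edge points to the better
    policy.
    Condition (b) holds because, even after some actions are banned, a
    policy with no improvable state is optimal.

    Given an AUSO, define $\Jump(v)$ by
    \[
        \Jump(v)_i \coloneqq
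        \text{the $i$th coordinate of the sink of the line through $v$
        in direction $i$}.
    \]
    Policy iteration follows the \emph{run}
    $v, \Jump(v), \Jump(\Jump(v)), \dotsc$ until it reaches the
    sink.\footnote{
    For $k = 2$ this is exactly Howard's rule.
    For $k > 2$ one must also choose among the improving actions.
    In an MDP it is customary to compare their numerical advantages.
    An orientation has no such numbers, so we take the action that it
    ranks first.}
    For $k = 2$ the grid is a cube, $\Jump$ flips all outgoing
    coordinates, and the algorithm is known as \emph{Bottom Antipodal}.
    Let
    \[
        \Run(n, k) \coloneqq
        \text{the most vertices in a run on any AUSO of $[k]^n$}.
    \]
    An AUSO of a cube also has a unique source \cite{SzW01}, and $v$ is
    the source of the cube spanned by $v$ and $\Jump(v)$.
    So there is a directed path from $v$ to $\Jump(v)$, a run never
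    repeats a vertex, and $\Run(n, k) \leq k^n$.
    In the language of coding theory, we are asking for the best
    \emph{rate} $\log_k(\Run(n, k)) / n$.

\subsection{Previous approaches}

    Schurr and Szab\'o \cite{ScS05} showed how to double the length of a
    run at the price of two new coordinates.
    This gives
    \[ \Run(n, 2) \geq \Omega(2^{n/2}), \]
    which is rate $1/2$.
    It is the best lower bound for AUSOs of cubes that we know of.

    Later works studied a relaxation.
    A binary matrix with rows $v^1, \dotsc, v^m$, where
    $v^{m+1} \coloneqq v^m$, is \emph{order-regular} if for all
    $t < s \leq m$ there is a column $i$ with
    \[ v^t_i \neq v^{t+1}_i = v^s_i = v^{s+1}_i. \]
    Every run on an AUSO of a cube forms such a matrix
    \cite{Han12, GHDJ17}.
    With $n = 1, \dotsc, 6$ columns, the maximum number of rows is
    $2, 3, 5, 8, 13, 21$.
    Hansen and Zwick \cite{Han12} conjectured that the Fibonacci pattern
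    continues, which would bound policy iteration by $\OOO(1.619^n)$.
    Gerencs\'er, Hollanders, Delvenne, and Jungers \cite{GHDJ17} found
    that the next term is $33$ rather than $34$.
    That refutes the exact formula but leaves it standing as a possible
    upper bound.
    They also constructed order-regular matrices with $\Omega(1.4269^n)$
    rows, which is rate about $0.513$.

    Kalyanakrishnan, Mall, and Goyal \cite{KMG16} used the same small
    cases to prove a bound of $\OOO(1.6479^n)$ for a variant that
    switches states in batches of seven.
    Their bound improves with each batch size from one to seven.
    All of this evidence suggests a rate well below $1$.

\subsection{New approach}

    Robust Gray codes were also once stuck at rate $1/2$, because they
    kept two copies of the data \cite{FaW24}.
    Guruswami and Wang \cite{GuW24} removed the second copy.
    They assemble a long code from short blocks and list its codewords
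    in Gray order, so that each update touches few bits.
    Next to the codeword they keep the location of the update and a
    backup of the affected bits.
    We will make policy iteration run such a counter.

    The first obstacle is that our data cannot sit still.
    In an AUSO of a cube, different vertices have different sets of
    outgoing coordinates \cite{SzW01}.
    So a run of rate close to $1$ flips about half of all bits in most
    of its steps.
    We therefore keep each digit of the counter in a \emph{register}
    whose cells are shifted back and forth:
    \[\def\arraycolsep{2pt}
    \begin{array}{rccccccccc}
        \text{even times:} \quad
        & 0 &\|& w_1 &\|& \dotsb &\|& w_{\ell-2} &\|& w_{\ell-1},
        \\ \text{odd times:} \quad
        & w_1 &\|& w_2 &\|& \dotsb &\|& w_{\ell-1} &\|& 0.
    \end{array}\]
    Every cell is rewritten in every step, yet only one cell in $\ell$
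    is wasted.\footnote{
    Fixing both ends of a sequence and its transition statistics, so
    that two sequences can be told apart at their first difference and
    again at their last, is an idea from zero-error information theory.
    See the work of Gargano, K\"orner, and Vaccaro \cite{GKV92, GKV93}.}

    In step $t$, one register $\rho_t$ is overwritten while the others
    shift.
    A short \emph{journal entry} $\lambda^t$ names that register and the
    previously overwritten one, and backs up both.
    Writing $c^t$ for the contents of all registers, the run will be
    \[\def\arraycolsep{2pt}
    \begin{array}{ccccccccc}
        100 &\|& \lambda^t &\|& 0 &\|& 0 &\|& c^t,
        \\ 010 &\|& 0 &\|& \lambda^{t+1} &\|& 0 &\|& c^{t+1},
        \\ 001 &\|& 0 &\|& 0 &\|& \lambda^{t+2} &\|& c^{t+2},
        \\ 100 &\|& \lambda^{t+3} &\|& 0 &\|& 0 &\|& c^{t+3},
    \end{array}\]
    and so on.
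    The first three bits are a clock.

    The second obstacle is acyclicity.
    Policy iteration changes many coordinates at once, but a directed
    path changes them one by one, in any order, and may abandon an
    update halfway.
    Think of a database whose writes can be interrupted and reordered.
    It may end up corrupted, but it must never pass for an older version
    of itself.
    Our registers guarantee this for the digits that are being shifted,
    and the backup guarantees it for the digits that are being
    overwritten.

    \begin{theorem} [Main theorem]                      \label{thm:main}
        Fix $k \geq 2$.
        For all sufficiently large $n$, there is an acyclic unique sink
        orientation of $[k]^n$ on which some run of policy iteration
        visits at least
        \[ k^{\,n - \OOO(n^{2/3} \log n)} \]
        vertices.
        Consequently, $\lim_{n\to\infty} \Run(n, k)^{1/n} = k$.
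    \end{theorem}

    The rows of an order-regular matrix are distinct, so the case
    $k = 2$ also shows that the largest such matrix with $n$ columns has
    $2^{n-o(n)}$ rows.
    In particular, the Fibonacci numbers are not an upper bound.

    We do not claim that our orientations come from MDPs, and we do not
    determine the base of the exponential for MDPs.
    What the theorem says about MDPs is that a proof of a $(2 - \ee)^n$
    bound for two actions must use more than acyclicity and unique
    sinks.

    \paragraph{Organization:}
    Section~\ref{sec:register} builds the registers,
    Section~\ref{sec:encode} defines the orientation and its long run,
    Section~\ref{sec:decode} proves acyclicity, and
    Section~\ref{sec:count} does the counting.

\section{Proof of Theorem~\ref{thm:main}}

    Fix $k \geq 2$ and a large integer $\ell$.
    Until Section~\ref{sec:count}, each coordinate ranges over $\ZZ_k$
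    or over $\ZZ_2 = \{0, 1\}$.
    We use three standard tools.
    For cubes, the last two can be found in \cite{ScS04}.

    \emph{Pull.}
    Let $d(u, v) \coloneqq \sum_i \langle v_i - u_i \rangle$, where
    $\langle\cdot\rangle$ is the least nonnegative residue and the sum
    is taken in $\ZZ$.
    On bits this is the Hamming distance.
    Fix $u$ and direct every edge so that $d(u, \cdot)$ decreases.
    This function is a sum of injective functions of single coordinates,
    so we get an AUSO in which every vertex jumps to $u$.
    We call it the \emph{pull toward $u$}.
    The same two properties hold if we use $d(\cdot, u)$ instead.

    \emph{Product.}
    Take an AUSO of a grid $Y$ and, for each $y \in Y$, an AUSO of a
    grid $X$ that may depend on $y$.
    Together they form an AUSO of $Y \times X$.
    Indeed, a cycle cannot move in $Y$, and hence cannot move in $X$.
    And $(y, x)$ is a sink of $Y' \times X'$ exactly when $y$ is the
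    sink of $Y'$ and $x$ is the sink of $X'$ in the orientation attached
    to $y$.

    \emph{Flip.}
    Let $u$ and $v$ be adjacent along a binary coordinate.
    Suppose that each of the other lines through $u$ is oriented in the
    same way as the parallel line through $v$.
    Then reversing the edge $uv$ preserves the unique sink property,
    though perhaps not acyclicity.
    To see this, consider a subgrid containing both $u$ and $v$, as no
    other subgrid is affected.
    Either both have an outgoing edge there besides $uv$, and the sink
    does not change, or neither does, and the sink moves from one of
    them to the other.

\subsection{The building blocks
    \texorpdfstring{$\RRR^0$}{R0} and \texorpdfstring{$\RRR^1$}{R1}}
                                                    \label{sec:register}

    A register consists of a \emph{pointer} $y \in \{0, 1\}^\ell$ and
    \emph{cells} $x_1, \dotsc, x_\ell \in \ZZ_k^\ell$.
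    We put $x_0 \coloneqq x_{\ell+1} \coloneqq 0$.

    Consider the sequences $w = (w_0, \dotsc, w_\ell)$ of vectors in
    $\ZZ_k^\ell$ with $w_0 = w_\ell = 0$.
    Each $d(w_{i-1}, w_i)$ takes at most $k\ell$ values.
    So we can fix $h_1, \dotsc, h_\ell$ such that the set $\WWW$ of
    sequences with $d(w_{i-1}, w_i) = h_i$ for all $i \in [\ell]$ has
    size
    \begin{equation}
        N \coloneqq |\WWW| \geq k^{\ell(\ell-1)} / (k\ell)^\ell.
                                                            \label{eq:N}
    \end{equation}
    A register stores $w \in \WWW$ in one of two ways:
    \[
        \EEE^0(w) \coloneqq 0^\ell \| w_0 \| \dotsb \| w_{\ell-1},
        \qquad
        \EEE^1(w) \coloneqq 1^\ell \| w_1 \| \dotsb \| w_\ell.
    \]
    The goal of this subsection is to construct two orientations
    $\RRR^0$ and $\RRR^1$ of the register with the following properties.
    \begin{itemize}
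        \item[(R1)] Both are AUSOs.
        \item[(R2)] In $\RRR^\sigma$, the vertex $\EEE^\sigma(w)$ jumps
            to $\EEE^{1-\sigma}(w)$, for every $w \in \WWW$.
        \item[(R3)] If a walk from $\EEE^\sigma(w)$ to
            $\EEE^{\sigma'}(w')$ follows, at each step, a directed edge
            of $\RRR^0$ or of $\RRR^1$, then $w = w'$.
    \end{itemize}

    \paragraph{The pointer.}
    Call the pointers $y^p \coloneqq 1^p 0^{\ell-p}$, for
    $0 \leq p \leq \ell$, \emph{valid}.
    They induce a path, and we call $y^{p-1} y^p$ the $p$th
    \emph{path edge}.
    Let $\KKK_0$ be the orientation of $\{0, 1\}^\ell$ that pulls each
    bit $y_i$ toward $1 - y_{i+1}$, where $y_{\ell+1} \coloneqq 0$.
    It is an AUSO by Product.
    In $\KKK_0$, the vertex $y^0$ is the source, and the only edge into
    $y^p$, for $p \geq 1$, comes from $y^{p-1}$.

    Let $\KKK_q$ be $\KKK_0$ with the first $q$ path edges reversed.
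    Its source is $y^q$.
    In $\KKK_{q-1}$, all edges at $y^{q-1}$ and at $y^q$ are outgoing,
    apart from the one that joins them.
    So, by Flip and induction, every $\KKK_q$ has unique sinks.
    In every $\KKK_q$,
    \begin{equation}
        \text{no edge leads from an invalid pointer to a valid one.}
                                                       \label{eq:oneway}
    \end{equation}
    A cycle would thus lie within the path, which is impossible, or
    among the invalid pointers, where $\KKK_q$ agrees with $\KKK_0$.
    Hence every $\KKK_q$ is an AUSO.

    \paragraph{The orientations.}
    For $i \in [\ell]$ and $0 \leq p \leq \ell$, put
    \begin{align*}
        \alpha_i &\coloneqq d(x_{i-1}, x_i) - h_i,
        & A_p &\coloneqq (\alpha_1, \alpha_2, \dotsc, \alpha_p),
        \\ \beta_i &\coloneqq d(x_i, x_{i+1}) - h_i,
        & B_p &\coloneqq (\beta_\ell, \beta_{\ell-1}, \dotsc, \beta_{p+1}).
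    \end{align*}
    We compare these sequences lexicographically.
    For instance, $A_p < 0$ means that $A_p$ has a nonzero term and the
    first such term is negative.
    The sequences $A_{-1}$, $A_0$, $B_\ell$, and $B_{\ell+1}$ are empty
    and count as $0$.

    The edges that change a cell are directed in the same way in
    $\RRR^0$ and $\RRR^1$.
    At pointer $y^p$,
    \begin{itemize}
        \item a cell $i \leq p$ moves so as to decrease $\alpha_i$,
            that is, toward its left neighbor $x_{i-1}$;
        \item a cell $i > p$ moves so as to decrease $\beta_i$,
            that is, toward its right neighbor $x_{i+1}$.
    \end{itemize}
    At an invalid pointer, the cells behave as they do at $y^0$.
    For each fixed pointer this is an AUSO, by Product applied in the
    order $1, \dotsc, p, \ell, \dotsc, p + 1$.
    Note that
    \begin{equation}
        \text{at $y^p$, moving a cell decreases one of $A_p$ and $B_p$
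        and leaves the other unchanged.}                  \label{eq:lex}
    \end{equation}

    The edges that change the pointer follow $\KKK_0$, except for the
    path edges.
    \begin{itemize}
        \item In $\RRR^0$, the $p$th path edge points to $y^p$
            if and only if $B_p = 0$.
        \item In $\RRR^1$, the $p$th path edge points to $y^{p-1}$
            if and only if $A_{p-1} = 0$.
    \end{itemize}
    In both cases, the path edges that point toward $y^0$ form an
    initial segment.
    So, when the cells are fixed, the pointer is oriented by some
    $\KKK_q$.

    On valid pointers these rules have a mirror symmetry.
    Reading the register backward ($i \mapsto \ell + 1 - i$ and
    $p \mapsto \ell - p$, with the arguments of $d$ swapped) exchanges
    $A$ with $B$ and $\RRR^0$ with $\RRR^1$.

    \paragraph{Checking (R1).}
    Take a subgrid $Y \times X$, where $Y$ is the pointer part.
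    Suppose first that $Y$ contains an invalid pointer.
    By \eqref{eq:oneway}, the sink $y^*$ of $Y$ in $\KKK_0$ is invalid.
    It meets no path edge, so it is the unique sink of $Y$ in every
    $\KKK_q$.
    The only sink of $Y \times X$ is then $y^*$ paired with the sink of
    $X$ at $y^*$.

    Otherwise $Y$ is a single pointer, which we have dealt with, or
    $Y = \{y^{p-1}, y^p\}$.
    In the latter case, the cells other than $p$ carry an AUSO that
    depends on neither $y \in Y$ nor $x_p$.
    These cells determine the direction of the $p$th path edge.
    Together with $y$, they determine the AUSO of cell $p$.
    So the sink is unique by Product.

    Now suppose that $\RRR^1$ has a cycle; the case of $\RRR^0$ is the
    mirror image.
    By \eqref{eq:oneway}, its pointers are all valid or all invalid.
    On invalid pointers, $\RRR^1$ agrees with a product of two AUSOs, so
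    they are all valid.
    Let $p$ be the least index such that $y^p$ occurs.
    Along the cycle, moving one of the cells $1, \dotsc, p$ decreases
    $A_p$, and no other move changes it.
    So $A_p$ is constant.
    Then the path edge $y^p y^{p+1}$, if there is one, always points the
    same way, and the pointer cannot leave $y^p$ and return.
    The cycle therefore has a fixed pointer, which is impossible.

    \paragraph{Checking (R2).}
    At $\EEE^0(w)$ all $\beta_i$ vanish.
    So $\RRR^0$ orients the pointer by $\KKK_0$, whose source is
    $0^\ell$, and all pointer bits flip.
    Meanwhile cell $i$ jumps to $x_{i+1} = w_i$.
    The result is $\EEE^1(w)$.
    Likewise, at $\EEE^1(w)$ all $\alpha_i$ vanish, $\RRR^1$ orients the
    pointer by $\KKK_\ell$, whose source is $1^\ell$, and cell $i$ jumps
    to $x_{i-1} = w_{i-1}$.

    \paragraph{Checking (R3).}
    We show that a register either remembers $w$ or is corrupted for
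    good.
    Say that a vertex \emph{holds $w$ at $i \in [\ell]$} if its pointer
    is $y^{i-1}$ or $y^i$ and its cells are
    \[
        w_1 \| \dotsb \| w_{i-1} \| x_i \| w_i \| \dotsb \| w_{\ell-1},
        \qquad \text{where }
        d(w_{i-1}, x_i) + d(x_i, w_i) = h_i.
    \]
    The last condition says that each symbol of $x_i$ lies on the arc of
    $\ZZ_k$ that runs upward from the corresponding symbol of $w_{i-1}$
    to that of $w_i$.
    It is preserved by any one-symbol change that decreases
    $d(w_{i-1}, x_i)$ or $d(x_i, w_i)$.
    Say that a vertex is \emph{corrupt} if its pointer is invalid, or if
    its pointer is $y^p$, both $A_p \leq 0$ and $B_p \leq 0$, and
    \begin{equation}
        A_{p-1} < 0 \quad\text{or}\quad B_{p+1} < 0 \quad\text{or}\quad
        (A_p < 0 \text{ and } B_p < 0).               \label{eq:corrupt}
    \end{equation}
    Both notions are mirror symmetric.

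    We first claim that an edge from a corrupt vertex leads to a corrupt
    vertex.
    By \eqref{eq:oneway} we may assume that both pointers are valid, and
    by symmetry that the edge belongs to $\RRR^1$.
    Let it start at pointer $y^p$.
    \begin{itemize}
        \item Suppose that a cell moves.
            By \eqref{eq:lex}, no prefix of $A_p$ or $B_p$ increases.
            So all the inequalities persist.
        \item Suppose that the pointer moves to $y^{p-1}$.
            Then $A_{p-1} = 0$, so \eqref{eq:corrupt} forces $B_p < 0$,
            and hence $B_{p-1} < 0$.
            The new vertex is corrupt by the second alternative.
        \item Suppose that the pointer moves to $y^{p+1}$.
            Then $A_p \neq 0$, so $A_p < 0$ and $A_{p+1} < 0$.
            Also $B_{p+1} \leq 0$, as it is a prefix of $B_p$.
            The new vertex is corrupt by the first alternative.
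    \end{itemize}

    We next claim that an edge, of either orientation, from a vertex
    that holds $w$ at $i$ leads to a vertex that is corrupt or holds $w$
    at some index.
    By symmetry, let the pointer be $y^i$.
    Then $A_{i-1} = 0$, $B_i = 0$, and $\alpha_i = -d(x_i, w_i) \leq 0$.
    \begin{itemize}
        \item If cell $i$ moves, or the pointer moves to $y^{i-1}$,
            the new vertex holds $w$ at $i$.
        \item If a cell $j < i$ moves, we get $A_{i-1} < 0$.
            If a cell $j > i + 1$ moves, we get $B_{i+1} < 0$.
            In these cases, and if the pointer becomes invalid,
            the new vertex is corrupt.
        \item Finally, suppose that cell $i + 1$ moves or the pointer
            moves to $y^{i+1}$.
            If $x_i = w_i$, the old vertex also holds $w$ at $i + 1$,
            and so does the new one.
            If $x_i \neq w_i$, then $A_i < 0$.
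            Moving cell $i + 1$ makes $B_i < 0$ and gives the third
            alternative in \eqref{eq:corrupt}.
            Moving the pointer gives the first, with $B_{i+1} = 0$.
    \end{itemize}

    The vertex $\EEE^0(w)$ holds $w$ at $1$, and $\EEE^1(w)$ holds $w$
    at $\ell$.
    So the end $\EEE^{\sigma'}(w')$ of the walk in (R3) is corrupt or
    holds $w$.
    It is not corrupt, because $A_p = 0$ and $B_p = 0$ at its pointer
    $y^p$.
    Therefore it holds $w$, necessarily at $1$ if $\sigma' = 0$ and at
    $\ell$ if $\sigma' = 1$.
    Reading the other $\ell - 1$ cells gives $w' = w$.

\subsection{Encoding the time}                        \label{sec:encode}

    Identify $\WWW$ with $\ZZ_N$ in any way, and let
    $T \coloneqq N^\ell$.
    We use the modular Gray code $g^1, \dotsc, g^T \in \ZZ_N^\ell$.
    If $t - 1$ has base-$N$ digits $a_1, \dotsc, a_\ell$, least
    significant first, and $a_{\ell+1} \coloneqq 0$, then
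    $g^t_i \coloneqq a_i - a_{i+1}$.
    These $T$ vectors are distinct, and $g^{t+1}$ is obtained from $g^t$
    by adding $1$ to a single coordinate $\rho_t$, the one at which the
    carry stops.
    Put $\rho_0 \coloneqq \rho_T \coloneqq 1$.

    We take $\ell$ registers and denote their joint content by $C$.
    At time $t$, with $\sigma_t \coloneqq t \bmod 2$, it is meant to be
    \[
        c^t \coloneqq
        \EEE^{\sigma_t}(g^t_1) \| \dotsb \| \EEE^{\sigma_t}(g^t_\ell).
    \]
    The $c^t$ are distinct.
    The journal entry $\lambda^t \in \{0, 1\}^{2b}$ records the tuple
    \begin{equation}
        \bigl(
            \sigma_t,\ \rho_{t-1},\ g^t_{\rho_{t-1}},\
            \rho_t,\ g^t_{\rho_t}
        \bigr)                                          \label{eq:entry}
    \end{equation}
    as a string of $b \coloneqq \lceil \log_2(2 \ell^2 N^2) \rceil$ bits
    followed by its complement.
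    As in \cite{GuW24}, the complement is there to fix the weight:
    every entry has exactly $b$ ones.
    We reserve the word \emph{entry} for the strings
    $\lambda^1, \dotsc, \lambda^T$.
    Many different times share the same entry.

    Each string $J \in \{0, 1\}^{2b}$ selects an orientation $\DDD_J$ of
    the registers.
    \begin{itemize}
        \item If $J = \lambda^t$, register $\rho_t$ is pulled toward
            $\EEE^{1-\sigma_t}(g^t_{\rho_t} + 1)$ and every other
            register is oriented by $\RRR^{\sigma_t}$.
            This depends only on the tuple \eqref{eq:entry}.
        \item If $J$ is not an entry, every register is oriented by
            $\RRR^0$.
    \end{itemize}
    By (R1) and Product, $\DDD_J$ is an AUSO.
    By (R2), $c^t$ jumps to $c^{t+1}$ in $\DDD_{\lambda^t}$ for all
    $t < T$.

    Next, add three journals $J_0, J_1, J_2 \in \{0, 1\}^{2b}$, with
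    subscripts read modulo $3$.
    For each \emph{phase} $\phi \in \ZZ_3$, define an orientation
    $\QQQ_\phi$ of the grid of all $J_0 \| J_1 \| J_2 \| C$ as follows.
    \begin{itemize}
        \item $J_\phi$ and $J_{\phi+2}$ are pulled toward $0$.
        \item $C$ is oriented by $\DDD_{J_\phi}$.
        \item $J_{\phi+1}$ is pulled toward $\lambda^{t+1}$ if
            $(J_\phi, C) = (\lambda^t, c^t)$ for some $t < T$,
            and toward $0$ otherwise.
    \end{itemize}
    Each item depends only on the earlier ones, so $\QQQ_\phi$ is an
    AUSO by Product.

    Finally, add a clock $z \in \{0, 1\}^3$ with unit vectors
    $e_0, e_1, e_2$, again indexed modulo $3$.
    Assign phase $\phi$ to $e_\phi$ and to $e_\phi + e_{\phi+1}$, and
    phase $0$ to $000$ and $111$.
    Let $\UUU_0$ pull $z$ toward $000$ and orient everything else by
    $\QQQ_\phi$, where $\phi$ is the phase of $z$.
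    This too is an AUSO by Product.

    Define vertices $v^1, \dotsc, v^T$ by
    \[
        v^t\colon \qquad z = e_t, \qquad J_t = \lambda^t, \qquad
        J_{t+1} = J_{t+2} = 0, \qquad C = c^t.
    \]
    Let $u^t$ be $v^t$ with the clock changed to $e_t + e_{t+1}$.
    In $\UUU_0$ there is an edge $u^t \to v^t$.
    Our final orientation $\UUU$ is obtained by reversing this edge for
    every $t < T$.
    We call the new edge $v^t \to u^t$ the $t$th \emph{tick}.

    The vertices $u^t$ and $v^t$ have the same phase, so the hypothesis
    of Flip holds for them in $\UUU_0$.
    Different ticks have no vertex in common, so it still holds after
    other ticks are introduced.
    Hence every subgrid has a unique sink in $\UUU$.

    Let us compute the jump from $v^t$ for $t < T$.
    Clock bit $t$ is cleared, bit $t + 1$ is set because of the tick,
    and bit $t + 2$ stays $0$.
    The journals $J_t$ and $J_{t+2}$ become $0$, the journal $J_{t+1}$
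    becomes $\lambda^{t+1}$, and $C$ becomes $c^{t+1}$.
    That is,
    \begin{equation}
        \Jump(v^t) = v^{t+1} \qquad \text{for all } t < T.
                                                          \label{eq:run}
    \end{equation}

\subsection{Decoding the time}                        \label{sec:decode}

    It remains to show that $\UUU$ is acyclic.
    The backups enter through the following two facts.
    Suppose that $C$ walks from $c^t$ to $c^s$, and that each step
    follows an edge of some $\DDD_J$ where $J$ is $\lambda^t$,
    $\lambda^s$, or not an entry.
    \begin{itemize}
        \item[(D1)] If $\lambda^s = \lambda^t$, then $s = t$.
        \item[(D2)] If $t < T$ and $\lambda^s = \lambda^{t+1}$, then
            $s = t + 1$.
    \end{itemize}
    To prove them, note that a register $i \notin \{\rho_t, \rho_s\}$
    only follows edges of $\RRR^0$ and $\RRR^1$.
    So $g^s_i = g^t_i$ for these $i$, by (R3).
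    In (D1), we have $\rho_s = \rho_t$, and the last field of
    \eqref{eq:entry} shows that $g^s$ and $g^t$ agree there as well.
    Thus $g^s = g^t$.
    In (D2), we have $\rho_{s-1} = \rho_t$ and $\rho_s = \rho_{t+1}$.
    Outside these two coordinates, $g^s_i = g^t_i = g^{t+1}_i$.
    At these two coordinates, the two backups in \eqref{eq:entry} show
    that $g^s$ and $g^{t+1}$ agree.
    Thus $g^s = g^{t+1}$.
    Both facts follow because the Gray code has no repeats.

    Now suppose that $\UUU$ has a directed cycle.
    Since $\UUU_0$ is acyclic, the cycle contains a tick.
    Take any tick on it, say the $t$th, and let the next tick along the
    cycle be the $s$th (possibly $s = t$).
    Between them is a path $P$ from $u^t$ to $v^s$ whose edges are
    directed in the same way in $\UUU$ and $\UUU_0$.
    We will show that $s = t + 1$.

    Let $\phi \coloneqq t \bmod 3$.
    Along $P$ the clock can only lose ones.
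    It starts at $e_\phi + e_{\phi+1}$ and ends at a unit vector, so it
    changes exactly once.
    As long as the phase is $\phi$, the journal $J_\phi$ can only lose
    ones.
    All entries have the same weight, so
    \begin{equation}
        \text{while $P$ is in phase $\phi$, the journal $J_\phi$ is
        either $\lambda^t$ or not an entry.}          \label{eq:journal}
    \end{equation}

    Case 1: the clock ends at $e_\phi$.
    All of $P$ is then in phase $\phi$, and it ends with
    $J_\phi = \lambda^s$.
    By \eqref{eq:journal} we have $\lambda^s = \lambda^t$, and by (D1)
    we have $s = t$.
    Ignoring the clock, $P$ is now a closed walk in the acyclic
    orientation $\QQQ_\phi$, so it does not move at all.
    Hence $P$ is the single edge $u^t \to v^t$.
    But that edge was reversed, so this case does not occur.

    Case 2: the clock ends at $e_{\phi+1}$.
    Then $P$ has a first part in phase $\phi$ and a second part in phase
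    $\phi + 1$.
    The journal $J_{\phi+1}$ starts at $0$.
    In the first part it can gain a one only at a moment when
    $(J_\phi, C) = (\lambda^r, c^r)$ for some $r < T$, and only at a
    position where $\lambda^{r+1}$ has a one.
    At such a moment \eqref{eq:journal} gives $\lambda^r = \lambda^t$,
    and (D1), applied to the path so far, gives $r = t$.
    So, at the end of the first part, the ones of $J_{\phi+1}$ are among
    the ones of $\lambda^{t+1}$.

    In the second part $J_{\phi+1}$ can only lose ones, and it ends at
    $\lambda^s$.
    Since $\lambda^s$ and $\lambda^{t+1}$ have the same weight,
    $J_{\phi+1} = \lambda^{t+1} = \lambda^s$ throughout the second part.
    The registers therefore follow $\DDD_{\lambda^s}$ in the second
    part, and \eqref{eq:journal} tells us what they follow in the first.
    So (D2) applies and gives $s = t + 1$.

    We conclude that every tick on the cycle is followed by a tick with
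    a larger index.
    This is absurd, so $\UUU$ is an AUSO.

\subsection{Dimension and length estimation}           \label{sec:count}

    The registers have $\ell(\ell^2 + \ell)$ coordinates in total, the
    journals have $6b$, and the clock has $3$.
    Since $N \leq k^{\ell^2}$ and $k$ is fixed, $b = \OOO(\ell^2)$.
    So $\UUU$ has at most $\ell^3 + M \ell^2$ coordinates, where $M$
    depends only on $k$.
    Given $n$, choose the largest $\ell$ with
    $\ell^3 + M \ell^2 \leq n$.
    Then $\ell \leq n^{1/3}$ and $\ell^3 \geq n - \OOO(n^{2/3})$.

    To obtain the grid $[k]^n$ exactly, we pad in two ways.
    First, add the missing coordinates, pull them toward $0$, and start
    them at $0$.
    Second, enlarge each binary coordinate to $k$ values, one value at a
    time.
    Give the new slice any AUSO, and direct all edges between it and the
    old grid into the old grid.
    This creates no cycle, and a subgrid that meets the old grid keeps
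    its old sink as its only sink.
    Neither kind of padding affects \eqref{eq:run}.

    By \eqref{eq:run} and \eqref{eq:N}, the run from $v^1$ visits at
    least
    \[
        T = N^\ell
        \geq k^{\,\ell^3 - 2\ell^2 - \ell^2 \log_k \ell}
        \geq k^{\,n - \OOO(n^{2/3} \log n)}
    \]
    vertices.
    Together with $\Run(n, k) \leq k^n$, this proves
    Theorem~\ref{thm:main}.

\end{document}
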